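# The 866 smooth toric Fano fivefolds, counted by hand

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

There are 1, 5, 18 and 124 smooth toric Fano varieties of dimension 1, 2, 3 and 4 [Ba82, WW82, Ba99, Sa00]. Kreuzer and Nill [KN07] found 866 in dimension five, by a computer search that starts from the 473,800,776 reflexive 4-polytopes. The simplest previous proof I know is Øbro's [Ø07]. It needs no database, but it too rests on an exhaustive machine search.

This paper proves the same theorem without a computer.

**Theorem.** *There are exactly 866 isomorphism classes of smooth toric Fano fivefolds. By Picard number ρ they are distributed as follows.*

| ρ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | total |
|---|---|---|---|---|---|---|---|---|---|---|
| cores without a pair (§§4–5) | | | 18 | 29 | 3 | | | | | 50 |
| cores with a pair but no square (§6) | | | 4 | 20 | 19 | 5 | 3 | | | 51 |
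| cores with a square (§7) | | | 3 | 25 | 26 | 3 | | | | 57 |
| bundles over a projective space (§8) | 1 | 15 | 66 | 194 | 264 | 129 | 32 | 5 | 2 | 708 |
| total | 1 | 15 | 91 | 268 | 312 | 137 | 35 | 5 | 2 | 866 |

The proof is what is new. It has two ideas.

- Bundles over projective spaces can be peeled off canonically, so they can be counted without being listed.
- What remains, the *core*, is projected along a shortest zero-sum set of vertices. This leads to small configurations in a line or a plane.

There is a case analysis, and the text is longer than the correctness proof of Øbro's algorithm. The simplification is that the text is the whole proof. It uses no program, database, special facet, bound on ρ, or earlier classification of Fano varieties. The last row agrees with Øbro's table, which served as a check and is not used in the argument.

**Credits.** Primitive relations, (F4) and projection along a vertex are due to Batyrev [Ba91, Ba99]. Fact (F1) is in [Ø07], and (F2) is a case of Reid's theorem [Re83]. Fact (F5) and the local structure along an antipodal pair are due to Casagrande [Ca03]. Sorting by the shortest zero-sum set follows [A+23], which proves the analogue of §4 in dimension at least six. The forests of §8 appear in [CLMP21]. Everything needed from this list is proved below.

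Besides the toric dictionary, I use two standard facts. One is the ampleness criterion stated in §6. The other is that a smooth complete plane fan without opposite rays is the fan of $\mathbb P^2$.

## 2. Tools

Let $N\cong\mathbb Z^d$ with $d\le5$; we argue by induction on $d$. For a finite set $V\subset N\setminus0$ put
$$\Delta=\{u\in N_{\mathbb R}^*: u(v)\le1\text{ for all }v\in V\}.$$
Call $v$ *tight* at $u$ if $u(v)=1$. The set $V$ is *Fano* if $\Delta$ is bounded and every tight set is part of a basis of $N$. Fano sets up to $GL(N)$ correspond to smooth toric Fano $d$-folds up to isomorphism, with $\rho=|V|-d$ [Ba99].

Elements of $V$ are *vertices*, subsets of tight sets are *faces*, and maximal faces are *facets*. For a facet $F$, the *level* $u_F(n)$ is the sum of the coordinates of $n$ in the basis $F$. The *neighbour of $F$ across $v$* is the other vertex that completes $F\setminus v$ to a facet. Its $v$-coordinate is $-1$.

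The *norm* $|n|=\max_Fu_F(n)$ is the least number of vertices with sum $n$. The shortest expression is unique, and it is the one supported on a face. Expressing the sum of a minimal nonface in this way gives a *primitive relation*. Its *degree* is the drop in length.

Two vertices that do not form a face are *partners*. A *pair* is a subset $\{x,-x\}$ of $V$.

**(F1)** *For $v\in F$ and $w\in V\setminus F$, the $v$-coordinate of $w$ is at least its level, unless $w$ has level 0 and is the neighbour across $v$.*

Indeed, $u_F-v^*$ is the first lattice point on an edge of $\Delta$, where $v^*$ is the $v$-coordinate. If $w$ is tight there, it is the neighbour.

**(F2) Exchange.** *Suppose $k$ distinct vertices have the same sum as $k-1$ other vertices of a facet $F$, repetitions allowed. Then $F$ contains all but one of the $k$, and the missing one can be exchanged for any of the others.*

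The levels sum to $k-1$, so this follows from (F1).

**(F3)** *The sum of two partners is 0 or a vertex*, since its norm is less than 2.

**(F4)** *A shortest nonempty zero-sum list of vertices is a minimal nonface.*

The list contains a minimal nonface. Applying its primitive relation gives a shorter zero-sum list, which must be empty.

**(F5)** *If $V$ has no pair, each vertex has at most one partner.*

Suppose $v+e=f$ and $v+e'=f'$ with $e\ne e'$. Then $e+f'=e'+f$, and this is a vertex $g$ by uniqueness of shortest expressions. Starting from a facet through $g$, exchanges give a facet containing $f$, $f'$ and $v$. Both $e$ and $e'$ are then its neighbour across $v$, a contradiction.

Let $B=\{x_0,\dots,x_m\}$ be as in (F4), and put $\Pi=\mathbb ZB$. Then $V\cap\Pi=B$. The facets containing $B\setminus x_i$ form *corner $i$*, and they project to a smooth complete fan in $N/\Pi$. Let $f_i$ be the linear form on $\Pi$ equal to 1 on $B\setminus x_i$. Evaluating at the corners gives:

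**(F6)** *If $k$ vertices outside $B$ have sum $n\in\Pi$, then $|n|=\max_if_i(n)<k$.*

## 3. Sources and cores

A *source* is a nonface $C$ with $k+1$ elements such that $Y=V\setminus C$ spans a subspace of codimension $k$.

Every facet then contains exactly $k$ members of $C$, and the missing member is the neighbour across each of them. So $Y$ is Fano in its span, $V$ is combinatorially the join of $Y$ and $\partial C$, and the sum of $C$ is a point of norm at most $k$ in the lattice of $Y$.

Conversely, attaching to a Fano set $Y$ a *$k$-block* $C$ with such a sum gives a Fano set. This is a toric bundle over $\mathbb P^k$.

A *core* is a Fano set without a source; the empty set is the core of dimension 0. Distinct sources are disjoint, and removing one leaves the other a source. Hence removing sources repeatedly gives a unique core and a unique set of blocks.

We first classify the cores. In dimension four we also record the *orbit number*, the number of orbits of $\operatorname{Aut}V$ on $V$. It is read off from the defining relations.

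## 4. No zero-sum set of size at most three

**Proposition 1.** *There are exactly two such cores of positive dimension. Both have $d=5$ and $\rho=3$.*

*Proof.* First, no hyperplane $H$ is a union of cones over faces. Otherwise any two vertices of heights $1$ and $-1$ over $H$ are partners. By (F5) there is only one of each, and they form a source.

So $|B|\ne d$. Also $|B|\neq d+1$, as a simplex is not a core. Hence $d=5$ and $B=\{x_0,\dots,x_3\}$.

*No two vertices $e,e'$ have opposite images in $N/\Pi$.* Otherwise $e+e'=x_0$, say, by (F6). The sets $\{x_0,x_i,x_j,e\}$ are faces by exchange. If $\{x_1,x_2,x_3,e\}$ were a nonface, its sum $-e'$ would be a sum of three further distinct vertices, by (F4). Then (F2) would give a face with six vertices. The same holds for $e'$, so $\operatorname{span}(B,e)$ is a union of cones, which is impossible.

So the fan at corner $i$ is that of $\mathbb P^2$. It comes from a triple of vertices whose sum $n_i$ has norm 1 or 2.

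*The four triples have the same image.* If $x_j$ does not occur in $n_i$, then $f_j(n_i)\ge1$. So triple $i$ meets every facet at corner $j$, and shares two members with triple $j$. This connects all four corners unless, after renumbering, corners 2 and 3 have $a+b+c=x_0+x_1$, while corners 0 and 1 have $a'+b'+c'=x_2+x_3$.

In that case the levels of $a',b',c'$ sum to $-2$ at corner 3. If the triples are disjoint, the unit triangle with normals $a,b,c$ fits in twice the one with normals $a',b',c'$. This forces equal images or two opposite ones.

Otherwise, if the images differ, we may take $a'=a$, $b'\equiv b+ka$ and $c'\equiv c-ka$ modulo $\Pi$, with $k\ge2$. At corners 2 and 3, the level of $c'$ is at least $-3$ at the facet through $a,b$. It is larger by $k+1$ at the facet through $b,c$. So $k=2$ and $b'=2a+b+\alpha x_0+\beta x_1$ with $\alpha+\beta=-3$, contradicting (F1).

*Three corners have the same triple.* Among triples with the common image, triple $j$ is the unique one maximizing $f_j$ of its sum. This proves the claim if all $|n_i|=1$, or if some $n_i=2x_j$.

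Otherwise let $a+b+c=x_0+x_1$, and let $F=\{x_0,x_1,x_2,a,b\}$. If $a'$ is another vertex with the image of $a$, then $a'+b+c$ is some $x_i$ or is $x_2+x_3$. The last value is impossible, since the midpoint of $a,a'$ would be a lattice point.

Suppose it is $x_2$. Exchange gives the facet $\{a',x_1,x_2,a,b\}$, in which $x_3=a'-a-2x_2$. Its neighbour $r-x_2$ across $x_2$ has level 0, since otherwise $x_3$ would have level at least 2 at the next facet. Applying (F1) to $x_3$ at that next facet forces $r=a'$. Then $(a'-x_2)+b+c=0$, which is excluded. The value $x_3$ is excluded likewise.

So all further vertices with these images have the form $e-x_0$ or $e-x_1$, with $e\in\{a,b,c\}$. If the claim fails, both forms occur. But $a-x_0$, $b-x_1$ and $c$ sum to zero. And $a-x_0$, $a-x_1$ give the facet $\{a-x_0,a-x_1,x_2,a,b\}$, where $x_3$ violates (F1). This proves the claim.

So we may assume that $x_0$ is adjacent only to $x_1,x_2,x_3,a,b,c$. By (F5) there is at most one more vertex, say $a-x_0$. It must be present, or $\{a,b,c\}$ would be a source. By (F6), $a+b+c$ is $2x_0$ or $x_0+x_1$.

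Both choices are Fano. The sets
$$B,\quad\{x_0,a-x_0\},\quad\{x_1,x_2,x_3,a\},\quad\{a,b,c\},\quad\{a-x_0,b,c\}$$
have shorter expressions, and every set containing none of them is part of a basis. ∎

## 5. No pair, but a triangle

Now $B=\{x_0,x_1,x_2\}$. We call a zero-sum triple a *triangle*. Its *quotient* $Q$ is the image of $\operatorname{conv}V$ modulo $\Pi$, and we write $\bar v$ for the image of $v$.

A *cut of type $i$*, written $(p,q;w)$, is a face $\{p,q,w\}$ disjoint from $B$ with $w=p+q+x_i$. A triangle is *good* if it has no cut.

**Lemma 2.**

(a) *$Q$ is reflexive, and $V\setminus B$ maps onto its vertices. Each facet of $Q$ has one of two forms.*

- *A unimodular simplex with at most two extra lifts. Either up to two vertices are doubled, with lifts $\{v,v+x_i\}$ for different $i$, or one is tripled, with lifts $\{v,v+x_i,v+x_i+x_j\}$, $i\ne j$.*
- *A unit square whose lifts satisfy $x_0+y_1+y_2=z_1+z_2$ after renumbering, possibly with one extra lift $y_1'=y_1-x_2$.*

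(b) *A face disjoint from $B$ maps into a facet of $Q$, unless it contains the $p,q$ of a cut.*

(c) *Conversely, for any data as in (a), a tight set whose part outside $B$ maps into a facet of $Q$ is part of a basis.*

*Proof.* Put $s_i=u(x_i)$. At a facet, $s$ is a permutation of $(-2,1,1)$, $(-1,1,0)$ or $(0,0,0)$. By (F1), each coordinate function takes on $B$ the values $(0,0,0)$ or a permutation of $(1,-1,0)$. So the edge directions of $\Delta$ map to zero or to roots of $A_2$. Two independent roots form a lattice basis, so $Q^*=\Delta\cap\{s=0\}$ is a lattice polytope.

A vertex of $Q^*$ lies inside a face of $\Delta$ of dimension 2, 1 or 0.

- In dimension 2, its tight set maps to a basis.
- In dimension 1, one $x_i$ is a sum of $h\le2$ tight vertices minus $h$ others.
- In dimension 0, view each nonzero coordinate function as an arc on the node set $B$. These at most five arcs form a connected digraph with equal in- and out-degrees. It is a 3-cycle, two 2-cycles, or a 3-cycle and a 2-cycle.

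This gives (a).

For (b), the image of the dual face under $s$ is defined by integer bounds on the $s_i$. If it misses 0, then some $s_i$, say $s_0$, has maximum $-1$. Take a facet attaining this maximum, with $s=(-1,1,0)$. Leaving $x_1$ does not increase $s_0$, so the $x_1$-coordinate of $x_0$ is 0. As there is no pair and $d\le5$, we get $x_0=w-p-q$ in this facet. Leaving $p$ or $q$ would increase $s_0$, so both belong to our face.

For (c), each relation among the images lifts to some $\pm x_i$ and forces $s_i=0$. These $x_i$, together with the tight members of $B$, are therefore generated by part of a basis of $\Pi$. ∎

By (F3), (F5), (F6) and (b) we have:

**(C1)** Opposite vertices of $Q$ have single lifts, whose sum is some $x_j$.

**(C2)** If $\bar e+\bar f$ is a vertex of $Q$, then $e+f\in V$, or $(e,f;e+f+x_i)$ is a cut for some $i$.

Every set listed in this section is a core, because each of its minimal nonfaces meets another primitive relation. In §§5.1–5.2 it is Fano by (c), because the lifts of each minimal nonface of $Q$ have a shorter expression.

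### 5.1. A good triangle with no square in $Q$

Here $Q$ is Fano of dimension at most 3.

It cannot contain $\pm\bar y,\bar a,\bar a+\bar y$. Otherwise (C1) and (C2) would make the set of lifts of $\bar a$ stable under adding some $x_j$. Every core of dimension 2 or 3 contains such vertices (§6), so the core of $Q$ is empty.

A two-element source of $Q$ has single lifts, by (C1), (C2) and (a), and so would lift to a source of $V$. Hence $Q$ is $\mathbb P^2$, $\mathbb P^3$, or a 2-block attached to $\{\pm\bar y\}$ with sum $k\bar y$, where $k=1$ or $2$.

For $Q=\mathbb P^k$, let $S\subset\Pi$ be the set of sums of one lift of each vertex. The conditions are that $|S|>1$ and that $S$ has norm at most $k$. The possible shapes are:

- a segment $n+\{0,x_0\}$;
- a rhombus $n+\{0,x_0\}+\{0,x_1\}$;
- three points $n+\{0,x_0,x_0+x_1\}$;
- for $k=2$ only, a hexagon, from three doubled vertices.

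Up to permuting $B$, the positions $n$ are as follows. Orbit numbers are in brackets.

| shape | ρ | $d=4$ | $d=5$ |
|---|---|---|---|
| segment | 3 | $-x_0$ [5], $0$ [3], $x_0$ [5], $x_1$ [6] | $-x_0,\ 0,\ x_0,\ 2x_0,\ x_1-x_0,\ x_1,\ x_1+x_0,\ 2x_1$ |
| rhombus | 4 | $0$ [3], $x_2$ [5] | $0,\ x_0,\ -x_0,\ x_2,\ 2x_2$ |
| three points | 4 | $0$ [7] | $0,\ x_0,\ x_1$ |
| hexagon | 5 | one position [2] | |

Call the four fourfolds in the first row $G(n)$. The eight fourfolds are distinguished by $\rho$, the orbit number and the number of triangles.

For the remaining $Q$, the lifts of the block have sums $ky+n$. The corner facets through $y$ give $|n|\le2-k$. A core needs two values of $n$, so $k=1$ and $n\in\{0,x_0\}$. The lifts of $\pm\bar y$ have sum $x_0$ or $x_1$. This gives two cores with $\rho=4$.

So this case has **18** fivefolds, each with only one triangle.

### 5.2. A good triangle with a square in $Q$

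Here $d=5$. We claim that the four edges of $Q^*$ at the vertex dual to the square have length at least 2.

Otherwise, up to symmetry, $Q$ has a vertex $\bar r=\alpha\bar y_1+(1-\alpha)\bar z_1-\bar y_2$. The first lattice points on the other edges give $|\alpha|\le1$.

If $y_1'$ is present, $r$ has level 0 at the facet formed by the five lifts. All neighbours of that facet lie in $B$, contradicting (F1).

If $y_1'$ is absent, (C2) gives $r=y_1-y_2$, $z_1-y_2$ or $z_1-z_2$. The facet $\{y_1,y_2,z_1,z_2,x_1\}$ has neighbour $x_0$ across $y_2$, which excludes the first two. In the third case, exchanging $z_2$ for $r$ gives $x_0$ a coordinate 2, which the proof of Lemma 2 excludes. This proves the claim.

So $Q^*$ contains the four forms with $\bar y_1=-\bar y_2=\pm1$ and $\bar z_1=-\bar z_2=\pm1$. All nonzero lattice points of $Q$ are vertices. Hence its other vertices are among $\bar w=-\bar y_1-\bar y_2$, $-\bar y_i$ and $-\bar z_i$.

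By (C1), a lift of $-\bar v$ is $x_j-v$. We evaluate it at the corner facets over the square.

- If $y_1'$ is absent, corners 1 and 2 exclude $-\bar y_i$, and corner 0 forces the lift $x_0-z_i$.
- If $y_1'$ is present, corners 0 and 2 exclude $-\bar z_i$, and (C1) excludes $-\bar y_1$. So $\bar w\in Q$, as 0 is interior. Then $-\bar y_2=\bar w+\bar y_1$ would have two lifts, so it is absent too.

Suppose some $-\bar z_i$ is present. If $\bar w$ is absent, both $x_0-z_1$ and $x_0-z_2$ are needed. If $\bar w$ is present, (C2) forces $w=-y_1-y_2$ and allows only one of them. This gives two cores with $\rho=4$.

Otherwise $Q$ is a pyramid. The condition is that the set $S$ of sums of lifts of $\{\bar y_1,\bar y_2,\bar w\}$ and of $\{\bar z_1,\bar z_2,\bar w\}$ has norm at most 2.

| $y_1'$ | lifts of $\bar w$ | shape of $S$ | ρ | classes |
|---|---|---|---|---|
| absent | one | segment | 3 | 4 |
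| absent | two, differing by $x_0$ | segment of length 2 | 4 | 2 |
| absent | two, differing by $x_1$ | rhombus | 4 | 2 |
| absent | three | trapezoid | 5 | 1 |
| present | one | three points, one of them 0 | 4 | 3 |
| present | two, differing by $x_0$ or by $x_1$ | trapezoid | 5 | 2 |

These **16** fivefolds are distinct. A second triangle consists of a lifted diagonal and a lift of $\bar w$. It has a cut if the other diagonal exceeds this one by some $x_i$. It also has a cut if changing one lift turns its sum into some $-x_i$. This leaves four entries that might have a second good triangle, one in each of rows 1, 2, 5 and 6. They differ in $\rho$ or in the number of triangles.

### 5.3. Every triangle has a cut

Fix a cut $(p,q;w)$ of type 0, so that $x_1+x_2+w=p+q$. By exchange, the facets through $p,q$ are
$$F_j=\{p,q,w,x_j,a\}\quad(j=1,2),\qquad G=\{p,q,x_1,x_2,a\},$$
and the same with a vertex $b$ in place of $a$. For $d=4$, omit $a$ and $b$. *Height* means the $a$-coordinate, so $b$ has height $-1$.

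**Lemma 3.** *Up to the symmetries $p\leftrightarrow q$ and $a\leftrightarrow b$, each further vertex is one of the following.*

1. *$e+x_0$, with $e\in\{p,q,w,a,b\}$.*
2. *$-p-q$.*
3. *$v=e-w-x_j$, with $e\in\{p,a\}$ and $j\ne0$. Then $(w,v;e)$ is a cut of type $j$, and $e+x_0\notin V$.*
4. *$a-p-q$. Then $a+x_0\in V$.*
5. *$a-q$.*

*In particular, $x_1$ and $x_2$ have no partner.*

*Proof.* Levels at $F_1,F_2$ show that extra lifts of the five known vertices have form 1.

Averaging $u_{F_1}-q^*$ and $u_{F_2}-q^*$ shows that $\bar w,\bar p,\bar a$ lie in a facet of $Q$. This triple and its three analogues surround $\bar w$. So a new vertex sharing a facet with $\bar w$ completes a square, and equals $\bar a-\bar q$ up to symmetry. Lemma 2(a) and levels at $F_1,F_2$ give form 5.

For any other $\bar v$, the point $\bar v+\bar w$ lies in $Q$. It is 0, or a vertex $\bar e$ sharing a facet with $\bar w$, since three vertices are never collinear. If it is 0, then (C1) and the level at $G$ give form 2.

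Otherwise apply (C2). For $e\in\{p,a\}$, the level at $G$ leaves forms 3 and 4. In form 3, $\bar e$ has a single lift because form 1 applies to both cuts. For $e=a-q$, the vertex $v$ would have level at least $-1$ and $q$-coordinate $-2$ at $G$, contradicting (F1).

No two vertices in the resulting list differ by $x_1$ or $x_2$. ∎

Consequently at most one member of any triangle has a partner. If one does, all cuts of that triangle have its type.

**Step 1: form 2 never occurs.** Suppose $w'=-p-q\in V$. Then $\{p,q,w'\}$ is a triangle, and $w'$ has the partner $w$. So this triangle has a cut $(r,e;v)$ with $v=r+e+w'$. By Lemma 3, $d=5$, and we may take $e=a$ and $r\in\{w,x_1,x_2\}$.

Apply Lemma 3 to this new cut and the vertex $b$. It shows that $a+b$ is $-r$, or is $w-r$ with $r\ne w$, or is another member of $\{w,x_1,x_2\}$.

If $r=w$, then $a$ has the partner $x_0$. So either $a$ has two partners, or $\{w,a,b\}$ is a triangle in which two members have partners.

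If $r=x_1$, there are four cases.

- $a+b=-x_1$ contradicts (C1).
- $a+b=w$ gives $b+v=-x_2$, contradicting (C1).
- $a+b=x_2$ gives the triangle $\{w,v,b\}$, in which $w$ and $b$ have partners.
- $a+b=w-x_1$ gives a cut $(a,b;w)$ of $B$. By form 2 for that cut, $-\bar w$ lifts to $x_1-w$. But $w'=x_0-w$.

**Step 2: if $v=a-q\in V$, then the only vertices outside $B$ of height at least 0 are $p,q,w,a,v$, and $-\bar a\notin Q$.** We have $x_0+p+a=w+v$. Exchange gives the facets $\{x_0,x_j,w,v,a\}$ and $\{x_0,x_j,w,v,p\}$.

The first excludes $x_j-p$, $a-p$, $w+x_0$ and $a+x_0$, and hence $a-p-q$. The second excludes the lifts $x_i-a$. By (F5) applied to $q$, the points $x_j-q$, $b-q$, $p+x_0$ and $q+x_0$ are absent. Finally, $a-w-x_j$ would be a second neighbour of $G$ across $q$.

**Step 3: if $\bar b'=\bar b-\bar w\in Q$, then $Q$ contains one of $-\bar p,\ -\bar q,\ \bar b-\bar p,\ \bar b-\bar q$.** Otherwise $\bar p,\bar b,\bar b'$ lie in a facet of which $\{\bar p,\bar b'\}$ is an edge. By Lemma 3 the vertex across that edge has height 1, so it is $-\bar b+\alpha\bar p$. Likewise $Q$ has a vertex $-\bar b+\beta\bar q$.

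If $b'$ has form 3, apply Lemma 3 and Step 1 to the cut $(w,b';b)$. They give $\alpha=\beta=1$. The two vertices are then $\bar a-\bar q$ and $\bar a-\bar p$, contradicting Step 2.

If $b'$ has form 4, then $w$ and $x_0$ have partners, so $\bar a-\bar w\notin Q$. Hence $\alpha\beta=0$, and the doubled vertex $\bar b$ has an opposite, contradicting (C1).

**Step 4: form 5 occurs for at most one $V$.** Let $v=a-q\in V$. By Steps 2 and 3, the only possible vertices of $Q$ of height $-1$ are $\bar b$ and $\bar b-\bar p$.

The vertex across the edge $\{\bar p,\bar v\}$ shows that $\bar a+\bar b\in\mathbb Z\bar p$. If $\bar b-\bar p$ were present, symmetry would give $\bar b=-\bar a$, which is excluded. So $\bar b$ lies across $\{\bar q,\bar a\}$, and $n=a+b+p\in\Pi$ for each lift $b$.

The facets $\{x_0,x_j,w,q,a\}$ give $f_1(n),f_2(n)\le0$. By (F6), $n$ is 0 or $-x_0$. If $n=-x_0$, the triangle $\{w,v,b\}$ has a pyramid as its quotient, and so is good. Hence $n=0$, which determines $V$.

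**Step 5: the remaining cases.** Now form 5 occurs for no cut. Then $\bar b-\bar w\notin Q$. Otherwise Step 3 gives $-\bar p$ or $-\bar q$, whose lift has form 3. If $b'$ has form 3, that lift has form 5 for the cut $(w,b';b)$. If $b'$ has form 4, then $x_0$ has a partner, which excludes form 3. Likewise $\bar a-\bar w\notin Q$.

So $Q$ has only $\bar p,\bar q,\bar w,\bar a,\bar b$ and possibly $-\bar q$ or $-\bar p$. If $v=x_2-q\in V$, Step 1 for the cut $(w,v;p)$ excludes $-\bar p$. For $d=4$ the origin would not be interior, so $d=5$.

*Suppose $v=x_2-q\in V$.* There are cuts of two types, so all lifts are single. The vertex across $\{\bar q,\bar a\}$ is $\bar b$, so $a+b+p=\beta q+n$ with $n\in\Pi$. Interchanging the two cuts replaces $\beta$ by $-1-\beta$, so we may take $\beta\ge0$.

By Lemma 2(b), the neighbour of $F_j$ across $p$ is $x_0$. Levels of $b$ at the resulting facets and at $G$ give
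$$f_1(n),\ f_2(n)\le-\beta,\qquad f_0(n)\le2-\beta.$$
Since $\sum f_i=0$, we get $\beta=0$ and $n\in\{0,-x_0\}$. This gives two sets with $\rho=4$. For $n=-x_0$ there is only one triangle. For $n=0$ there is also $\{p,a,b\}$, whose cut $(x_0,q;w)$ exhibits the set of Step 4.

*Otherwise $Q$ has five vertices*, and $n=w+a+b\in\Pi$. By (F5) at most one vertex is doubled. If $n=0$, the triangle $\{w,a,b\}$ has a square in its quotient, which happens only in Step 4. So $n\ne0$.

Apply (F6) to the lifts of $\{\bar w,\bar a,\bar b\}$ and $\{\bar p,\bar q,\bar a,\bar b\}$. It leaves $n\in\{x_0,2x_0,x_1,x_0+x_1\}$, and only $n\in\{x_0,x_1\}$ if $w$ or $a$ is doubled. This gives 4 sets with $\rho=3$. Doubling $p$, $w$ or $a$ gives $4+2+2$ sets with $\rho=4$. Each has only one triangle, so they are distinct.

All **14** sets are Fano. If $p,q$ are tight, then $s_0\le-1$, and the relations above confine the tight set to one of the six bases through $p,q$ listed at the start. The same holds for the second cut when there is one. All other tight sets are covered by Lemma 2(c).

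In total, §§4–5 give $2+18+16+14=50$ cores of dimension five.

## 6. A pair but no square

Let $\pm x\in V$, and let $Q$ now be the image of $\operatorname{conv}V$ modulo $x$.

A vertex of $Q^*=\Delta\cap\{u(x)=0\}$ is either a point $u_F-x^*$ with $x\in F$, or a point $u_F$ at which $\pm x$ both have level 0. In the second case (F1) gives
$$x+y_1+\dots+y_h=z_1+\dots+z_h,\qquad y_i,z_i\in F,\quad h\le2.$$
So $Q$ is reflexive, and its facets are unimodular simplices, unit squares or unit pyramids over such squares. Its nonzero lattice points are vertices. Each has one lift, or is *doubled*, with lifts $v$ and $v+x$. Every face of $V$ disjoint from $\{\pm x\}$ maps into a facet of $Q$.

If $h=2$, we call $\{y_1,y_2,z_1,z_2\}$ a *square* of $V$. In this section no pair has a square. So $Q$ is Fano, and doubled vertices are never adjacent.

**The lifting rule.** Write a primitive relation of $Q$ as $R:\sum R_qq=0$, of degree $\sum R_q$. Let $\delta(R)$ be the sum of the $R_q$ over doubled $q$. Replacing each $q$ by the midpoint of its lifts turns the sum into $\tau(R)x$. The linear function $\tau$, with $\tau\equiv\delta/2$ modulo $\mathbb Z$, determines $V$. We claim that $V$ is Fano exactly when
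$$|\tau(R)|<\deg R-\delta(R)/2\quad\text{for all }R.\tag{1}$$

We use the ampleness criterion [Ba91]: a polytope $\{u(q)\le c_q\}$ has the fan of $Q$ as its normal fan exactly when $\sum R_qc_q>0$ for all primitive relations. Thus (1) says that the slices $u(x)=\pm1$ of $\Delta$ have this fan, which is necessary by the above. By convexity all slices then have it, and every tight set is part of a basis. This proves the claim.

So $\tau(R)$ has $2\deg R-1-\delta(R)$ possible values, and replacing $x$ by $-x$ changes the sign of $\tau$. We draw four consequences.

- At most two vertices are doubled, and if two are, they are opposite.
- No doubled vertex belongs to a minimal nonface of degree one.
- $Q$ has no square, since a square would lift to $V$.
- $V$ is a core exactly when every source of $Q$ contains a doubled vertex and $V$ is not the product $Q\times\mathbb P^1$.

Hence $Q$ is a core, or it has just one source, a $k$-block whose sum has norm less than $k$.

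**$Q$ has a source.** For $Q=\mathbb P^1$ we get the pentagon $S_2$ and the hexagon $S_3$. For $Q=\mathbb P^k$ with $k\ge2$ we get
$$T_k(n)=\{\pm x,\ a,\ a+x,\ c_1,\dots,c_k\},\qquad a+\textstyle\sum c_i=nx,\quad0\le n<k.$$
The next table lists all cases with $k\ge2$ and $d\geq4$. Each count is the product of the numbers of values of $\tau$, one factor per block, divided by 2.

| $d$ | source | rest of $Q$ | sum of the source | ρ | count |
|---|---|---|---|---|---|
| 4 | 3-block | empty | 0 | 3 | $3$ |
| 4 | 2-block | $\mathbb P^1$ | a vertex | 4 | $2\cdot3/2=3$ |
| 5 | 4-block | empty | 0 | 3 | $4$ |
| 5 | 3-block | $\mathbb P^1$ | $y$ or $2y$ | 4 | $(4+2)\cdot3/2=9$ |
| 5 | 2-block | $\mathbb P^2$ | a vertex | 4 | $2\cdot5/2=5$ |
| 5 | 2-block | $\mathbb F_1$ | a vertex of its source | 5 | $2\cdot1\cdot3/2=3$ |
| 5 | 2-block | $S_2$ | 0 or a vertex | 6 | $2+3=5$ |
| 5 | 2-block | $S_3$ | 0 or a vertex | 7 | $2+1=3$ |

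These are distinct, because $\pm x$ is the only pair with a doubled vertex in a minimal nonface of size at least three. The orbit numbers are 5 in the first row and 7 in the second.

For $k=1$, $Q$ is a core times $\mathbb P^1$. In dimension four this gives $S_2\times S_2$, $S_2\times S_3$ and $S_3\times S_3$, with orbit numbers 3, 4 and 1. The case $Q=T_2\times\mathbb P^1$ is treated below.

**$Q$ is a core.** Nothing arises if the degree-one relations span all relations and their minimal nonfaces cover the vertices. This holds for $S_2$, $S_3$ and their products, for the fourfolds of §5.1 with $\rho\ge4$, and for the fourfold found in the second item below. Three cases remain.

- Suppose $Q$ is some $T_k$ with nothing doubled, or comes from the second row of the table, or is $T_2\times\mathbb P^1$. It has a pair with a doubled vertex $a$ in a nonface $\{a,c_1,\dots,c_k\}$, $k\ge2$. The two degree-one relations of that pair lift unchanged. Projecting $V$ along that pair instead shows that $V$ is already in the table.

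- Suppose $Q=T_k(n)$ with $c_1$ doubled. Then $V$ has two pairs $\pm x,\pm x'$ with $a+\sum c_i=nx'+n'x$. Here $\{n,n'\}$ is unordered, $n,n'\ge0$ and $n+n'\le k-2$. This gives one fourfold, with orbit number 5, and two fivefolds. All have $\rho=5$.

- Suppose $Q=G(n)$. Its primitive relations are sums of $x_0+a=b$, of $x_1+x_2+b=a$, and of the relation in the table below. Now $V$ has only one pair, so we count the solutions of (1) up to sign and $\operatorname{Aut}Q$.

| $n$ | third relation | nothing doubled | $x_1$ or $x_2$ doubled | $b$ doubled |
|---|---|---|---|---|
| $-x_0$ | $a+c_1+c_2=x_1+x_2$ | 1 | 2 | 2 |
| $0$ | $b+c_1+c_2=x_0$ | 3 | 3 | 3 |
| $x_0$ | $b+c_1+c_2=2x_0$ | 1 | 1 | 0 |
| $x_1$ | $b+c_1+c_2=x_0+x_1$ | 1 | 3 | 0 |

For $n=0$ an automorphism exchanges the $c_i$ with $x_1,x_2$. The table gives 6 fivefolds with $\rho=4$ and 14 with $\rho=5$.

In none of these sets does a member of a pair lie in a minimal nonface of size three, so none has a square. This section gives $29+2+20=51$ cores of dimension five.

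## 7. Cores with a square

Fix $\pm x\in V$ and a square with $x+y_1+y_2=z_1+z_2$. If $d=5$, let $a$ and $b$ complete the square to facets. Put
$$w_j=-y_1-y_2-jx,\qquad \Pi=\mathbb Zx+\mathbb Zw_0.$$
The *mirror* symmetry is $x\leftrightarrow-x$, $y\leftrightarrow z$, $w_j\leftrightarrow w_{1-j}$.

**Lemma 4.** *Each further vertex is some $w_j$, or is $v+w_i$ with $v\in\{y_1,y_2,z_1,z_2,a,b\}$ and $i\in\{0,1\}$. Up to symmetry,*
$$a+b=e+kw_0-jx,\qquad e\in\{0,\ y_1,\ 2y_1,\ y_1+z_1\},$$
*where $k\ge0$, and $k\ge1$ in the last two cases.*

*Proof.* List forms by their values on $(x,y_1,y_2,z_1,z_2,a)$. An exchange followed by one lattice step shows that $\Delta$ contains
$$u^+=(1,1,-1,1,0,1),\qquad u^-=(-1,1,0,1,-1,1).$$
Their midpoint lies $3/2$ steps along an edge of the lattice polytope $Q^*$. So $(0,1,-1,1,-1,1)\in\Delta$. The same holds with the indices permuted, and with $b$ in place of $a$.

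These forms vanish on $\Pi$. They show that each vertex is congruent modulo $\Pi$ to 0 or to one of the six named vertices, and they give the list for $e$.

The coefficient of $w_0$ in a further vertex is positive, by its level at a facet through the square. It equals 1, because all nonzero lattice points of $Q$ are vertices. Then $u^\pm$ give $i\in\{0,1\}$. The bounds on $k$ follow from the level of $b$. ∎

Put $J=\{j:w_j\in V\}$. Write $v{:}0$, $v{:}1$ or $v{:}01$ if $v+w_0$, $v+w_1$ or both are present, and then call $v$ *lifted*.

### 7.1. A test in the plane

Project $\Delta$ to the strip $|s|\le1$ by $(s,t)=(u(x),u(w_0))$. Among congruent vertices, only those of largest value can be tight.

An *event* is a minimal subset of $V\setminus\{\pm x\}$ that is dependent modulo $\Pi$. Its dependence lifts to $\sum m_vv=n\in\Pi$, so it can be tight only over the line $u(n)=\sum m_v$. If $n=\pm w_j$, this line is a *chord* $[c,j]$, with equation $t=c+js$.

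| event | chord |
|---|---|
| $\{y_1,y_2\}$ and $\{z_1,z_2\}$ | $[-2,0]$ and $[-2,1]$ |
| $\{v,v+w_i\}$ | $[0,i]$ |
| $\{w_j\}$ | $[1,j]$ |
| $\{y_1+w_i,\ y_2+w_{i'}\}$ | $[2,i+i']$ |
| $\{z_1+w_i,\ z_2+w_{i'}\}$ | $[2,i+i'-1]$ |

The first row bounds $t$ from below. The last three bound it from above, and we call such chords *ceilings*.

For $v{:}01$, use $i=0$ on $s\ge0$ and $i=1$ on $s\le0$. There is then also the event $\{v+w_0,v+w_1\}$, along $s=0$, $t\ge0$.

A tight set is part of a basis exactly when two conditions hold. Its image must generate a saturated sublattice of $N/\Pi$. And the vectors $n$ of its independent events, together with $\pm x$ if tight, must be part of a basis of $\Pi$. For events that can be tight together, the second condition gives these rules.

**(R0)** An event occurring on $s=0$ has $n\equiv0$ or $\pm w_0$ modulo $x$. Note that the projection of $\Delta$ contains the segment $s=0$, $0\le t\le1$.

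**(R1)** Chords $[c,j]$ and $[c',j']$ with $c<c'$ do not meet in the closed strip. That is, $c+j<c'+j'$ on the right and $c-j<c'-j'$ on the left.

**(R2)** At most two independent events pass through a point $(0,c)$. If two chords generate them, their slopes differ by 1.

Conversely, these rules, saturation and the existence of a ceiling imply that $V$ is Fano. Saturation is automatic unless $e=2y_1$.

At the origin, (R2) has the following consequence. Either at most one of the sets $\{y_1,y_2\}$, $\{z_1,z_2\}$, $\{a,b\}$ has lifted members, or exactly two do, one using only $w_0$ and the other only $w_1$.

If $y_1{:}0$ or $y_1{:}01$, then $-y_2\in V$, and we may interchange the names $x$ and $y_2$. We call this and its symmetric versions a *swap*.

### 7.2. Dimension four

If nothing is lifted, $J$ consists of one integer or two consecutive integers in $[-1,2]$.

If something is lifted and $J\ne\emptyset$, the rules give $J=\{0\}$ up to mirror. They forbid $v{:}1$, and they require slope 0 for any chord with $c=2$.

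If $J=\emptyset$, we may assume that both $y_i$ are lifted. They are not both of type 01. If some $z_i$ is also lifted, (R1) forces $y_1{:}0,\ y_2{:}0$.

This gives the following list. The isomorphisms are swaps.

| data | ρ | orbit numbers |
|---|---|---|
| $J=\{-1\}$; $J=\{0\}$ | 3 | 5; 5 |
| $J=\{-1,0\}$; $J=\{0,1\}$ | 4 | 6; 3 |
| $(J=\{0\},y_1{:}0)\cong(y_1{:}0,y_2{:}1)$ | 4 | 7 |
| $(J=\{0\},z_1{:}0)$; $(y_1{:}0,y_2{:}0)$; $(y_1{:}1,y_2{:}1)$ | 4 | 7; 3; 5 |
| $(J=\{0\},y_1{:}0,y_2{:}0)\cong(y_1{:}01,y_2{:}0)$ | 5 | 6 |
| $(J=\{0\},y_1{:}01)\cong(y_1{:}01,y_2{:}1)$ | 5 | 8 |
| $(J=\{0\},z_1{:}01)$; $(y_1{:}0,y_2{:}0,z_1{:}1)$ | 5 | 6; 3 |
| $(y_1{:}0,y_2{:}0,z_1{:}1,z_2{:}1)$ | 6 | 1 |

These 13 cores differ in $\rho$, the orbit number, the number of pairs or the number of zero-sum triples.

### 7.3. Dimension five: the list

The only possible source is $\{a,b\}$. So $V$ is a core exactly when $a$ or $b$ is lifted, or $\{a,b\}$ is a face. In each entry below, $J$ is empty and vertices are unlifted unless stated otherwise.

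**Case 1: $a$ is lifted.** If $e$ has two terms, a tight set over the origin satisfies a relation modulo $x$ with a coefficient $k+1\ge2$. This is impossible by §6.

*Let $e=0$.* By (R0), $k=0$ and $b$ is unlifted. So $a+b=-jx$, and facets through $\pm x$ give $|j|\le1$. The lift $a+w_i$ gives the ceiling $[2,i+j]$. Up to mirror, the rules leave:

- $a{:}0$, with $j=-1,0,1$;
- $a{:}0$ and $J=\{0\}$, with $j=0$;
- $a{:}01$, with $j=0,1$;
- $a{:}0$ and one of $y_1{:}1$, $z_1{:}1$, with $j=0,1$;
- $a{:}0,\ z_1{:}1,\ z_2{:}1$, with $j=0$.

*Let $e=y_1$.* If $y_1$ were lifted, $z_1$ and the lifts of $a$ and $y_1$ would form a facet. Its neighbours across the two lifts of $a$ would be $\pm x$, and $b$ would violate (F1). So $y_1$ is unlifted.

By (R0) and the facets through $\pm x$, we get $a+b=y_1$ with $b$ unlifted. The lift $a+w_i$ gives a chord $[1,i]$, which excludes $J$ and lifts of the $z$'s. A ceiling then requires $y_2$ to be lifted, and it is $[3,1]$. This leaves:

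- $a{:}0,\ y_2{:}1$; and $a{:}1,\ y_2{:}0$.

In the remaining cases $a$ and $b$ are unlifted and form a face.

**Case 2: $e=0$.** Here $a+b=w_j$. The ceiling $[2,j]$ must occur, so $J=\emptyset$. Up to mirror, the rules leave:

| lifts | $j$ |
|---|---|
| none | $1,2,3$ |
| $y_1{:}0$ | $-1,0,1$ |
| $y_1{:}1$ | $0,1,2$ |
| $y_1{:}01$ | $-1,0,1,2$ |
| $y_1{:}0,\ y_2{:}0$ | $\pm1$ |
| $y_1{:}0,\ y_2{:}1$ | $0$ |
| $y_1{:}1,\ y_2{:}1$ | $1$ |
| $y_1{:}0,\ z_1{:}1$, or $y_1{:}1,\ z_1{:}0$ | $0$ |
| $y_1{:}0,\ y_2{:}0,\ z_1{:}1$ | $1$ |

**Case 3: $e=y_1$.** First let $y_1$ be unlifted. Then $a+b=y_1+w_j$, giving a chord $[1,j]$ with $-1\le j\le2$. This event is never tight together with a lift $y_2+w_i$. Such a lift gives the ceiling $[3,i+j]$. The rules leave:

- $J=\{j\pm1\}\subset[-1,2]$, six entries;
- $J=\{i\}$ and $y_2{:}i$, with $(i,j)=(0,-1),(0,1),(1,0)$;
- $J=\{j+1\}$ and $y_2{:}01$, with $j=-1,0$;
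- $y_2{:}0$, $y_2{:}1$ or $y_2{:}01$, with any of the four values of $j$;
- $y_2{:}(1-j)$ and $z_1{:}j$, with $j=0,1$;
- $z_1{:}1,\ z_2{:}1$ and $j=1$, with or without $y_2{:}0$.

Now let $y_1$ be lifted. If $k\le1$, the image of $a+b$ is a vertex of $Q$, so $\{a,b\}$ is a nonface. Hence $k=2$ by (R0), which also forbids lifting $y_2$. The lift $y_1+w_i$ gives the chord $[1,j-i]$, which excludes $J$ and lifts of the $z$'s. The event $\{a,b,y_2\}$ gives the ceiling $[3,j]$. This leaves:

- $y_1{:}0$ with $j=0$; $y_1{:}1$ with $j=2$; $y_1{:}01$ with $j=0,1,2$.

**Case 4: $e=2y_1$.** Here $a+b=2y_1+w_j$, giving a chord $[0,j]$ with $j\in\{0,1\}$. A lifted $z_i$ would give a relation with coefficient 2 on a facet of $Q$, so there is none.

If $y_1$ is unlifted, saturation over $(0,1)$ forces $J=\emptyset$. So $y_2$ is lifted, with ceiling $[4,j+2i]$.

If $y_1$ is lifted, its type is $1-j$. There is then a further event along the half of $[0,2-3j]$ where $t\ge0$. The ceiling must pass above its endpoint, which again forces $J=\emptyset$. The entries are:

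- $y_2{:}0$, $y_2{:}1$ or $y_2{:}01$, with $j=0,1$;
- $y_1{:}1$ and $j=0$, with $y_2{:}0$, $y_2{:}1$ or $y_2{:}01$;
- $y_1{:}0,\ y_2{:}0$, with $j=1$.

In these entries every facet through $a,b$ contains a vertex congruent to $\pm y_1$, so saturation holds.

**Case 5: $e=y_1+z_1$.** Up to mirror, $a+b=y_1+z_1+w_0=z_1-y_2$, with chord $[0,0]$.

If $y_1$ or $z_1$ is lifted, its type is 1. Then $\{a,b,y_1+w_1,z_1\}$ or $\{a,b,y_1,z_1+w_1\}$ is a square with more than two vertices off its span. So $V$ already occurs in Case 1.

Assume neither is lifted. If $J=\emptyset$, a ceiling requires $y_2$ and $z_2$ to be lifted. The square formed by their lifts puts $V$ in Case 2.

Otherwise $J=\{0\}$. The lifts $y_2+w_i$ and $z_2+w_i$ give chords $[2,i]$ and $[2,i-1]$, so only $y_2{:}0$ is allowed. A swap turns that entry into one with $y_1$ lifted. One new entry remains:

- $J=\{0\}$, with nothing lifted.

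### 7.4. Dimension five: isomorphisms

Call two vertices *twins* if all other vertices lie in a hyperplane.

**First group: Cases 2–4 with no $z_i$ lifted.** The twins are $\{z_1,z_2\}$ and $\{a,b\}$, and also $\{y_1,y_2\}$ when $\rho=3$. Put $\mu=|z_1+z_2+a+b|$.

Thirteen entries have only one pair and one square, so they are distinct. They are Case 2 with no lift or with just $y_1{:}1$, and Cases 3 and 4 with $J=\emptyset$ and a single lift of type 1. Three have $\rho=3$ and ten have $\rho=4$.

Nine further entries have one pair. Three have $\rho=5$, with $\mu=0,2,3$. The other six are the first item of Case 3, with $\rho=4$. These six are separated by $\mu$ and the number of zero-sum triples, except for $(J,j)=(\{-1\},0)$ and $(\{1\},2)$. Using the square $\{y_1,w_{-1},a,b\}$ turns the former into the latter. So the entries with one pair give **21** classes.

For entries with several pairs, order $x,y_1,y_2$ as $X_1,X_2,X_3$ so that $-X_1,-X_2\in V$. In this basis the entries become:

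| further vertices | $-(a+b)$ | ρ | classes |
|---|---|---|---|
| none | $(i,j,1)$, with $\{i,j\}=\{1,1\},\{0,1\},\{-1,1\},\{0,0\},\{-1,0\},\{0,2\}$ | 4 | 6 |
| $-X_1-X_2$ | $(i,j,1)$, with $-1\le i\le j\le2$, except $(-1,-1)$ and $(-1,2)$ | 5 | 8 |
| $-X_3$ | $(\pm1,1,1)$ | 5 | 2 |
| $-X_2-X_3$ | $(\pm1,0,1)$ | 5 | 2 |
| $-X_1-X_2,\ -X_2-X_3$ | $(-1,0,1)$ | 6 | 1 |
| $-X_1-X_2,\ -X_1-X_2-X_3$ | $(0,0,1)$ | 6 | 1 |

An isomorphism preserving $\{z_1,z_2\}$ permutes the $X_i$, by (F2). One that interchanges the two sets of twins requires $a+b$ to be a sum of three other vertices. That happens only in the last four rows, whose entries are separated by $\rho$ and $\mu$. So these are **20** classes.

**Second group: the first three items of Case 1.** Here the twins are $\{y_1,y_2\}$ and $\{z_1,z_2\}$, and together they form the chosen square. So these **6** entries are distinct and new. Three have $\rho=4$ and three have $\rho=5$.

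**Third group: all other entries.** Each has exactly one set of twins. Three swaps remove the repetitions.

- In Case 1, swapping $x$ and $y_1$ takes the entry $a{:}1,\ y_2{:}0$ to one with $e=0$.
- In Case 3, the same swap takes the entries with $y_2{:}0,\ z_1{:}1$ to Case 2.
- In Case 3, swapping $-x$ and $z_2$ takes the entries with $z_1{:}1,\ z_2{:}1$ to the part of Case 5 that belongs to Case 1.

There remain one class with $\rho=4$, from Case 5, one with $\rho=6$, and eight with $\rho=5$. If the sum of the twins is a sum of three other vertices, let $\lambda$ be the number of those three that belong to pairs. The eight are distinct:

| entry | pairs | λ | zero-sum triples |
|---|---|---|---|
| Case 1, $y_1{:}1$, $j=0$ | 2 | 1 | 1 |
| Case 1, $y_1{:}1$, $j=1$ | 1 | 1 | 2, meeting |
| Case 1, $z_1{:}1$, $j=0$ | 3 | 2 | 0 |
| Case 1, $z_1{:}1$, $j=1$ | 2 | 2 | 1 |
| Case 1, $e=y_1$, $a{:}0$ | 1 | 1 | 2, disjoint |
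| Case 2, $y_1{:}0,\ z_1{:}1$ | 3 | undefined | 0 |
| Case 2, $y_1{:}1,\ z_1{:}0$ | 1 | undefined | 2 |
| Case 3, $y_2{:}1,\ z_1{:}0$ | 1 | undefined | 3 |

This section gives $21+20+6+10=57$ cores of dimension five.

## 8. Counting the bundles

The cores of dimension below four are the empty set, $S_2$, $S_3$, $T_2(0)$ and $T_2(1)$. By §3, it remains to count the ways of attaching blocks to a core, up to isomorphism.

**Cores of dimension four.** We attach one 1-block, whose sum is 0 or a vertex. So each core contributes one more than its orbit number. Sections 5–7 give:

| ρ of the core | 3 | 4 | 5 | 6 | 7 | 8 | total |
|---|---|---|---|---|---|---|---|
| cores | 9 | 12 | 6 | 2 | 1 | 1 | 31 |
| sum of orbit numbers | 44 | 67 | 30 | 4 | 4 | 1 | 150 |
| fivefolds | 53 | 79 | 36 | 6 | 5 | 2 | 181 |

**Only 1-blocks.** A 1-block either has sum 0 or *hangs* from the vertex equal to its sum. So the 1-blocks form forests, in which a tree is a block carrying an unordered pair of forests. There are $1,1,3,7,21$ trees with $1,\dots,5$ blocks. Hence forests have the generating function
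$$f(t)=1+t+2t^2+5t^3+13t^4+37t^5+\cdots.$$
Put $f_k=f(t^k)$. Burnside's lemma, applied to the automorphisms of the core, gives:

| core | count |
|---|---|
| empty | $[t^5]\,f=37$ |
| $S_2$ | $[t^3]\,f\,(f^5+ff_2^2)/2=64$ |
| $S_3$ | $[t^3]\,f\,(f^6+3f^2f_2^2+4f_2^3+2f_3^2+2f_6)/12=26$ |
| each $T_2$ | $[t^2]\,f\,(f^6+f^4f_2)/2=28$ |

**Exactly one $k$-block with $k\ge2$.** There are $1,1,3,8$ ways to hang $0,1,2,3$ one-blocks from it, directly or indirectly. The core and the other 1-blocks form a Fano set $Y$. The sum of the $k$-block is an $\operatorname{Aut}Y$-orbit of points of norm at most $k$.

For $k=2$ there are $1+2v+e$ such orbits, where $v$ and $e$ count the orbits of vertices and edges of $Y$.

| $Y$ | $(v,e)$ | $k=2$ | $k=3$ |
|---|---|---|---|
| $\mathbb P^1$ | $(1,0)$ | 3 | 4 |
| $\mathbb P^1\times\mathbb P^1$, $\mathbb F_1$ | $(1,1),(3,2)$ | $4+9$ | $6+16$ |
| three 1-blocks | $(1,1),(4,5),(5,8),(3,3),(2,3)$ | 55 | |
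| $S_2$ | $(3,3)$ | 10 | 18 |
| $S_2$ and a 1-block | $(4,6),(4,6),(6,10),(6,10)$ | 76 | |
| $S_3$ | $(1,1)$ | 4 | 6 |
| $S_3$ and a 1-block | $(2,2),(5,7)$ | 25 | |
| each $T_2$ | $(5,8)$ | 19 | |

For the empty core, the counts for $k=5,4,3,2$ are
$$1,\qquad1+5=6,\qquad3+4+22=29,\qquad8+3\cdot3+13+55=85.$$
The core $S_2$ gives $18+(10+76)$, the core $S_3$ gives $6+(4+25)$, and each $T_2$ gives 19.

**Two blocks with $k\ge2$.** The core is then empty.

For a 3-block and a 2-block, either the 2-block has sum 0 and the 3-block has 6 possible sums, or the 2-block has one of 3 nonzero sums. This gives 9.

For two 2-blocks and a 1-block $\{y,y'\}$ there are four cases.

- $y+y'=0$, and neither 2-block uses the other. Their sums are two integers in $[-2,2]$, up to order and a common sign. This gives 9.
- $y+y'=0$, and one 2-block uses vertices $c,c'$ of the other. Its sum is $c$, $2c$, $c+c'$ or $c+y$. This gives $3+3+3+5=14$.
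- The 1-block hangs from a 2-block with sum 0. Here $(v,e)=(3,4)$, which gives 11.
- The 1-block hangs from a 2-block with nonzero sum. This gives 3.

These add up to 37.

**Total.** The contributions by core are:

| core | fivefolds |
|---|---|
| empty | $37+1+6+29+85+9+37=204$ |
| $S_2$ | $64+18+86=168$ |
| $S_3$ | $26+6+29=61$ |
| $T_2(0)$ and $T_2(1)$ | $2(28+19)=94$ |
| dimension four | $181$ |
| dimension five | $50+51+57=158$ |

The sum is $204+168+61+94+181+158=\mathbf{866}$. Each block raises $\rho$ by one, which gives the distribution stated in the Theorem. ∎
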